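# Calibrating the Pseudoscalar Enhancement in Dark-Matter Direct Detection with Mirror Beta Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pseudoscalar couplings between dark matter and quarks are velocity-suppressed, but they are also enhanced by a factor of order $m_N/m_q$. We give an exact form of this enhancement for whole nuclei, with all multi-nucleon currents included and without a large-$N_c$ assumption. The enhanced term involves only the isovector axial matrix element. For targets of isospin 1/2, its normalization is therefore fixed by the measured beta-decay rate of the mirror nucleus. For fluorine we obtain $0.916\pm0.021$, where the error is mainly an estimate of isospin breaking. The corresponding uncertainty is 20% in the original analysis and 7% with the best available treatment of two-body currents, while the usual one-body prediction overestimates the rate by a factor of 1.75. For isospin-conserving couplings, where the enhancement cancels, we fix the sign and size of the surviving pion pole and identify a comparable two-body term proportional to the neutron excess.

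## I. Introduction

A direct-detection experiment counts nuclear recoils, whereas a theory of dark matter specifies couplings to quarks. Any comparison between the two passes through a nuclear matrix element. For spin-dependent interactions this matrix element is normally taken from a many-body calculation whose accuracy is difficult to assess.

Pseudoscalar interactions were long set aside because their amplitudes vanish with the momentum transfer. Dienes, Kumar, Thomas and Yaylali [1] showed that a factor of order $m_N/m_q$ compensates for this suppression and brings such interactions within reach of fluorine detectors. Their calculation imposed the large-$N_c$ condition of Ref. [2], omitted the pion pole, and coupled the dark matter to one nucleon at a time. Its nucleon couplings alone carried a 20% uncertainty.

Much has been learned since. Chiral effective theory supplies the pion and $\eta$ poles [3, 4], and the standard predictions now combine these with one-body nuclear responses [5]. Two-body currents have been included for the axial current, both in the shell model [6–8] and in *ab initio* calculations [9], by averaging the second nucleon over a Fermi gas. They multiply the isovector amplitude by $0.75\pm0.05$ [8]. Carrying this factor over to the pseudoscalar case gives the best prediction currently available, with a 7% uncertainty. Less is known when the up and down couplings are equal. A recent study of that case [10] leaves the sign of the residual pion pole open.

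In this paper we show that for several important targets the leading term requires no nuclear calculation. The factor $m_N/m_q$ enhances a single nuclear matrix element, and this matrix element has been measured.

Several of our ingredients are well established. Treating a nucleus as an elementary particle subject to the axial Ward identity goes back to Kim and Primakoff [11]. The same identity has been used to constrain charged pseudoscalar currents in beta decay [12]. Engel and Vogel, following Buck and Perez, used mirror decays to estimate the spin content of dark-matter targets [13]. For the axial interactions they studied, however, an isoscalar matrix element which beta decay does not measure enters at the same order. Our observation is that for pseudoscalar interactions every unmeasured term is suppressed by a light-quark mass. We derive these terms and estimate their size.

Section II contains the exact relations. Section III treats the term which survives for isospin-conserving couplings. Section IV assesses the corrections relevant to a real detector, and Section V gives the numerical results.

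## II. From quarks to nuclei: An exact form of the pseudoscalar enhancement

### A. General preliminaries: Nuclear matrix elements and cross-sections

We consider a Dirac fermion $\chi$ with the interaction

$$
\mathcal L=\frac{\bar\chi\chi}{\Lambda^2}\sum_q c_qP_q ,\qquad P_q\equiv\bar q\,i\gamma^5q . \tag{2.1}
$$

The target has mass $m_T$ and spin $J>0$. We normalize states non-relativistically and work in the Breit frame, where the momentum transfer is $(0,\vec q\,)$ with $q^2\equiv|\vec q\,|^2=2m_TE_R$.

By parity, the elastic matrix element of a pseudoscalar is odd in $\vec q$. Rotational invariance then makes it a sum of multipoles of odd rank $L\le2J$, each of order $q^L$. We write the $L=1$ terms for a pseudoscalar density $P$ and an axial current $A^\mu$ as

$$
\langle P\rangle=-\frac i2\,d(q^2)\,\frac{\vec q\cdot\vec J}{J},\qquad
\langle\partial_\mu A^\mu\rangle=-i\,a(q^2)\,\frac{\vec q\cdot\vec J}{J}. \tag{2.2}
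$$

Since $\langle\partial_\mu A^\mu\rangle=-i\vec q\cdot\langle\vec A\rangle$, the number $a(0)$ is the axial charge, defined by $\langle\vec A\rangle=a(0)\vec J/J$ at $\vec q=0$. For a nucleon, $m_Nd_q(0)$ is the coefficient $\Delta\tilde q^{(N)}$ of Ref. [1].

Let $D\equiv\sum_qc_qd_q$. The spin average of $(\vec q\cdot\vec J)^2$ is $q^2J(J+1)/3$, and $d\sigma/dE_R=m_T\overline{|\mathcal M|^2}/2\pi v^2$. It follows that

$$
\frac{d\sigma}{dE_R}=\frac{m_T^2E_R}{12\pi v^2\Lambda^4}\,\frac{J+1}{J}\,D^2(q^2). \tag{2.3}
$$

For $J=1/2$ there are no other multipoles. For larger $J$ they do not interfere with the dipole, and so contribute only at relative order $q^4$. Replacing $\bar\chi\chi$ by $\bar\chi i\gamma^5\chi$ multiplies Eq. (2.3) by $q^2/4m_\chi^2$, so our results cover that operator as well.

### B. An operator identity for the enhancement

We define

$$
\hat m=\frac{m_u+m_d}{2},\qquad \epsilon=\frac{m_d-m_u}{m_d+m_u},\qquad m_*=\frac{m_um_d}{m_u+m_d},
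$$

and $P_0=P_u+P_d$. With $A_q^\mu=\bar q\gamma^\mu\gamma^5q$, we introduce the currents

$$
A_3=A_u-A_d,\qquad K_h=\tfrac12(A_u+A_d)-A_h\qquad(h=s,c,b,t).
$$

These are traceless in flavor, so the gluon anomaly cancels in their divergences:

$$
\partial\cdot A_3=2m_uP_u-2m_dP_d,\qquad
\partial\cdot K_h=m_uP_u+m_dP_d-2m_hP_h. \tag{2.4}
$$

We omit the photon anomaly, whose matrix element is of order $Z\alpha^2$.

Solving the first relation together with $P_u+P_d=P_0$ gives

$$
P_u=\frac{\partial\cdot A_3}{4\hat m}+\frac{m_*}{m_u}P_0,\qquad
P_d=-\frac{\partial\cdot A_3}{4\hat m}+\frac{m_*}{m_d}P_0. \tag{2.5}
$$

Substituting these into the second relation gives

$$
m_hP_h=-\tfrac12\,\partial\cdot K_h-\tfrac{\epsilon}{4}\,\partial\cdot A_3+m_*P_0. \tag{2.6}
$$

Let $a_3$, $b_h$ and $d_0$ be the coefficients which Eq. (2.2) assigns to $A_3$, $K_h$ and $P_0$. Then

$$
\boxed{\,D=\frac{c_u-c_d}{2\hat m}\,a_3-\sum_h\frac{c_h}{m_h}\Big(b_h+\frac\epsilon2a_3\Big)+m_*\Big(\sum_q\frac{c_q}{m_q}\Big)d_0\,}\tag{2.7}
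$$

This holds in QCD for every nucleus and every $q^2$. Because it follows from operator identities, it includes all meson-exchange currents and all nuclear correlations.

As a check, take the target to be a proton, impose the condition $d_0+d_s=0$ of Ref. [2], and use the inputs of Ref. [1]. Equations (2.5) and (2.6) then give $m_Nd_u=110.6$ and $m_Nd_s=-3.4$, in agreement with that paper. We shall not impose this condition.

Only the first term of Eq. (2.7) contains $1/\hat m$. For couplings $c_q$ of similar size, the second term is smaller by $\hat m/m_h$. We show in Section III that $d_0$ stays finite as $m_{u,d}\to0$, so the third term is suppressed by $\hat m$ as well.

### C. The enhanced term from mirror beta decay

Suppose the target belongs to an isospin doublet, as do $^{19}$F, $^{23}$Na, $^{27}$Al and $^{29}$Si. The current $A_3$ is a member of the triplet $A_a^\mu=\bar q\gamma^\mu\gamma^5\tau_aq$. In the isospin limit, the Wigner–Eckart theorem gives

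$$
\langle\vec A_a\rangle=g\,\tau_a\,\vec J/J \tag{2.8}
$$

within the doublet at $\vec q=0$, with a single constant $g$. The diagonal elements give $a_3(0)=\pm g$.

The off-diagonal element governs the beta decay of the mirror partner into the target. Summed over final spin states, the Gamow–Teller strength is $g^2(J+1)/J$, while the Fermi strength is one. Their ratio is the squared mixing ratio $\rho^2$. It is obtained from the corrected $ft$ value through [14]

$$
\mathcal Ft\,\Big(1+\frac{f_A}{f_V}\rho^2\Big)=2\,\mathcal Ft^{\,0^+\to0^+},\qquad \mathcal Ft^{\,0^+\to0^+}=3072(2)\ {\rm s}, \tag{2.9}
$$

where $f_A/f_V\approx1$ is a ratio of phase-space factors.

The measured $\rho$ contains a radiative correction to the nucleon axial coupling which is specific to beta decay [15]. We remove it with the factor $\zeta=g_A/\lambda$, where $g_A$ is the QCD axial charge and $\lambda$ is its value measured in neutron decay. Thus

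$$
|a_3(0)|=\zeta\,|\rho|\,\sqrt{\frac{J}{J+1}}. \tag{2.10}
$$

When this is inserted into Eq. (2.3), the spin factors cancel. At small $q$ and leading order in the light-quark masses,

$$
\boxed{\,\frac{d\sigma}{dE_R}=\frac{(c_u-c_d)^2\,\zeta^2}{48\pi\,\hat m^2\Lambda^4}\,\frac{m_T^2E_R}{v^2}\,\frac{f_V}{f_A}\left(\frac{2\,\mathcal Ft^{\,0^+\to0^+}}{\mathcal Ft}-1\right)}\tag{2.11}
$$

The nuclear input is now a measured decay rate.

## III. When the enhancement cancels: An interlude on isospin-conserving couplings

We next study $d_0$. It limits the accuracy of Eq. (2.11), and it is the entire amplitude when $c_u=c_d$ and the other couplings vanish.

We use two-flavor chiral perturbation theory, with pion mass $M^2=2B\hat m$, decay constant $F$, and $U=\exp(i\tau_a\pi_a/F)$. The quark masses $s$ and pseudoscalar sources $p$ enter through $X=2B(s+ip)$. For numerical values we take $M=135$ MeV, $F=92.1$ MeV, and the lattice averages [16]

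$$
\hat m=3.43\ {\rm MeV},\qquad \epsilon=0.365(22),\qquad m_s/\hat m=27.2,\qquad g_A=1.263(10).
$$

Masses and couplings are defined in the $\overline{\rm MS}$ scheme at 2 GeV.

### A. The residual pion pole

The leading mass term $\frac{F^2}{4}{\rm Tr}(XU^\dagger+UX^\dagger)$ gives $P_3\equiv P_u-P_d=2BF\pi^0+\cdots$. It does not depend on the isoscalar source $p_0$, because ${\rm Tr}\,U$ is real for $SU(2)$.

The first coupling of $p_0$ to a single pion comes from the term [17]

$$
-\frac{\ell_7}{16}\big[{\rm Tr}(XU^\dagger-UX^\dagger)\big]^2=\ell_7B^2\Big[2p_0+(m_d-m_u)\frac{\pi^0}{F}\Big]^2+\cdots .
$$

Differentiating with respect to $p_0$, we find

$$
P_0\supset r\,(2BF\pi^0),\qquad r=2\epsilon\,\ell_7\frac{M^2}{F^2}\approx1.57\,\ell_7 . \tag{3.1}
$$

The pion pole in $d_0$ is thus $r$ times the pole in $d_u-d_d$. Since $r\propto\hat m$ at fixed $\epsilon$, it carries no $1/\hat m$ enhancement. For a nucleon, at leading order,

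$$
m_Nd_0^{(p,n)}(q^2)=S\pm r\,\frac{m_Ng_A}{\hat m}\,\frac{M^2}{M^2+q^2}, \tag{3.2}
$$

where $S$ is an isoscalar contact coupling which is finite in the chiral limit.

Lattice QCD gives $\ell_7=2.8(6)\times10^{-3}$, consistent with the earlier value $2.5(1.4)\times10^{-3}$ [18]. Hence

$$
r=+4.4(1.0)\times10^{-3},\qquad m_N\big[d_0^{(p)}(0)-d_0^{(n)}(0)\big]=3.0\pm0.7 . \tag{3.3}
$$

The second result is independent of $S$. It uses neither the large-$N_c$ limit nor an expansion in $m_s$.

This provides a test of the usual condition $d_0+d_s=0$. Equation (2.6) gives $d_s^{(p)}-d_s^{(n)}\simeq-\epsilon g_A/m_s$. The condition can therefore hold for both nucleons only if

$$
\ell_7=\frac{F^2\hat m}{4M^2m_s}=4.3\times10^{-3},
$$

which is more than two standard deviations above the lattice value.

Symmetry does not fix $S$. The leading-order $\eta$ pole [4] gives $S\simeq m_NM^2g_8/(3\hat mM_\eta^2)\approx3.2$ for an octet axial charge $g_8=0.58$. We treat this as an estimate and assign it a 100% uncertainty.

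Reference [10] adopted the $\eta$-pole value of $S$ together with $|r|\approx0.01$ of either sign. Equation (3.3) settles the sign. For $S>0$, the interference is destructive for neutrons, and hence for xenon.

### B. A two-body term proportional to the neutron excess

Under $q\to\exp(i\gamma^5\tau_a\pi_a/2F)\,q$, the density $P_0$ changes by $-(\pi_a/F)\,\bar q\tau_aq$. Its hadronic representation must therefore contain

$$
P_0\supset-\frac{g_S}{F}\,\bar N\tau_a\pi_aN, \tag{3.4}
$$

where $g_S\approx1$ is the isovector scalar charge [16]. This vertex is familiar from the CP-odd pion–nucleon coupling induced by the QCD vacuum angle [19], and from axion physics in dense matter [20].

Let $Y(x)=e^{-Mx}/4\pi x$. A nucleon at $\vec r_j$ creates the static pion field

$$
\pi_a(\vec x)=\frac{g_A}{2F}\,\tau^j_a\,\vec\sigma_j\cdot\vec\nabla Y(|\vec x-\vec r_j|).
$$

The sign and normalization follow from $P_3=2BF\pi^0$ and Eq. (2.5). Inserting this field into Eq. (3.4) gives the longest-range two-body operator,

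$$
P_0^{\rm 2b}(\vec x)=-\frac{g_Sg_A}{2F^2}\sum_{i\ne j}\tau^i_a\tau^j_a\;\delta^3(\vec x-\vec r_i)\;\vec\sigma_j\cdot\vec\nabla_iY(r_{ij}). \tag{3.5}
$$

This too is finite as $M\to0$. It is absent from the one-body matching of Refs. [1, 4, 10], and pseudoscalar two-body currents were also dropped in the few-nucleon study of Ref. [21].

In the direct term, the sum over $i$ replaces $\tau^i_a\,\delta^3(\vec x-\vec r_i)$ by $-\delta_{a3}\Delta n(\vec x)$, where $\Delta n$ is the neutron density minus the proton density. The result is a local shift of the pole strength:

$$
r\;\to\;r+\frac{g_S\,\hat m}{M^2F^2}\,\Delta n(\vec x). \tag{3.6}
$$

For $^{129}$Xe, modeled as a uniform sphere of radius $R=6.1$ fm, the shift in the interior is $3.8\times10^{-3}$.

The finite size of the nucleus reduces the effect. A valence nucleon with spin along $z$ and spherical density $n_v$ produces $P_3\propto\partial_zw$, where $w=M^2\,Y*n_v$. The dipole coefficient is $d=-2\int d^3x\,z\,P$, so $\Delta n$ is averaged with the normalized weight $-xw'(x)/3$. With $y=MR$, the fraction of this weight inside the sphere is

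$$
(1+y)\,e^{-y}\,i_2(y)=0.28\qquad\text{or}\qquad1-e^{-y}\big(1+y+y^2/3\big)=0.83,
$$

for $n_v$ uniform or concentrated at the center, respectively. Here $i_2$ is a modified spherical Bessel function.

We therefore estimate a shift of $(1\text{–}3)\times10^{-3}$ in xenon, with the same sign as $r$. This estimate omits exchange and short-range terms.

Electromagnetism matters at the same level. Since $c_q$ runs like $m_q$, imposing $c_u=c_d$ at a scale $\mu_0$ effectively adds $(\alpha/4\pi)\ln(\mu_0/2\,{\rm GeV})$ to $r$. Equation (3.3) is a statement about pure QCD.

## IV. Phenomenological consequences: Corrections for a real detector

Equation (2.7) is exact, and Eq. (2.10) is exact in the isospin limit. We now estimate the corrections to Eq. (2.11). The uncertainties assigned in this section are theoretical estimates, not rigorous bounds.

### A. Isospin breaking in the nucleus

To first order, an isovector perturbation adds terms proportional to $\delta_{a3}$ and $\varepsilon_{a3c}\tau_c$ to Eq. (2.8). Hermiticity makes their coefficients real. The second term then changes only the phase of the beta-decay amplitude. The first shifts both diagonal elements by a common amount,

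$$
a_3(0)=\pm g+\delta . \tag{4.1}
$$

The mean Coulomb field has only isoscalar and isovector parts, so we expect $\delta$ to be the dominant correction.

Its size can be estimated from data. With one-body operators, the magnetic moments of a mirror pair obey

$$
\mu+\mu'=J+0.380\,\bar s_0+4.706\,\bar s_3+\bar l_3 . \tag{4.2}
$$

Here $s_0$, $s_3$ and $l_3$ are the expectation values of $\sum\sigma_z$, $\sum\sigma_z\tau_3$ and $\sum l_z\tau_3$, and a bar denotes the average over the pair. The coefficients are $\mu_p+\mu_n-\frac12$ and $\mu_p-\mu_n$. The last two terms vanish in the isospin limit, which leaves Sugimoto's relation [22].

Since $\delta\simeq g_A\bar s_3$ and $\bar s_3$ has a large coefficient, rough knowledge of $\bar s_0$ is enough. We neglect $\bar l_3$, and let $\bar s_0$ vary between 60% and 100% of its shell-model value [6]. The measured moments [23] then give Table I.

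**Table I.** Ranges for the isospin-breaking shift $\delta$.

| Pair | $\mu+\mu'-J$ | Shell-model $s_0$ | Range of $\delta$ |
|---|---|---|---|
| $^{19}$F, $^{19}$Ne | 0.244 | 0.952 | $-0.032$ to $0.007$ |
| $^{23}$Na, $^{23}$Mg | 0.181 | 0.496 | $-0.002$ to $0.018$ |
| $^{27}$Al, $^{27}$Si | 0.276 | 0.728 | $0.000$ to $0.030$ |
| $^{29}$Si, $^{29}$P | 0.179 | 0.344 | $0.013$ to $0.027$ |

Exchange currents also contribute to Eq. (4.2), so we do not apply these values as corrections. We use them to assign $\delta=0\pm0.02$. We assume that this also covers the smaller isotensor and structure-dependent radiative effects.

Fluorine has an additional protection. Suppose that nuclear forces were independent of spin and isospin and that currents were one-body, but keep the Coulomb force to all orders. The numbers of $(p\!\uparrow,p\!\downarrow,n\!\uparrow,n\!\downarrow)$ are then separately conserved. For the spin-up ground states they are $(5,4,5,5)$ in $^{19}$F and $(5,5,5,4)$ in $^{19}$Ne.

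The first state has $s_3=1$, so $a_3=g_A$. Only the transition $p\!\downarrow\to n\!\downarrow$ connects the two states. The matrix elements of $\sum\sigma_z\tau_-$ and $\sum\tau_-$ are therefore equal in magnitude, whatever the radial overlap, and Eq. (2.10) holds exactly. A correction requires Coulomb mixing and a departure from this limit acting together. The shell-model value $s_3=0.96$ [6] indicates that fluorine lies close to the limit.

### B. The unenhanced terms

For fluorine, Eq. (3.2) gives

$$
m_Nd_0\simeq S\,s_0+r\,\frac{m_N}{\hat m}\,a_3\approx2.4+1.1,
$$

where $s_0=0.76$ is the center of the range used above.

The two-body term is small here. Its natural size relative to $P_3$ is $g_S\hat m\,n/M^2F^2\approx0.017$ at density $n=0.1\ {\rm fm}^{-3}$. The direct part is further reduced by $(N-Z)/A=1/19$, and the exchange part by roughly $M^2/4k_F^2\approx0.06$. Each then contributes at most about 0.3 to $m_Nd_0$. We adopt

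$$
m_Nd_0=3.5\pm3,\qquad\text{or}\qquad \hat m\,d_0=0.013\pm0.011 . \tag{4.3}
$$

For a nucleon, $b_h=\frac12(\Delta u+\Delta d)-\Delta h$ lies roughly between 0.2 and 0.3 [7]. Multiplying by $s_0$, we adopt $b_h=0.2\pm0.1$ for fluorine.

### C. Finite momentum transfer

We factor out the pion pole and write

$$
a_3(q^2)=a_3(0)\,\frac{M^2}{M^2+q^2}\Big[1-\frac{q^2R_P^2}{6}+\cdots\Big]. \tag{4.4}
$$

Beta decay does not determine the radius $R_P$, so a nuclear model is needed for this slope. For $sd$-shell nucleons coupled to zero orbital angular momentum, the one-body value is $\frac72b^2=10.9\ {\rm fm}^2$, with oscillator length $b=1.76$ fm.

Two-body currents lower this value. The longitudinal factor of Ref. [8] falls from 0.75 at $q=0$ to 0.56 at $q=m_\mu$. After the pion pole is divided out, this corresponds to a factor of about $1+0.5\,q^2/(M^2+q^2)$, which reduces $R_P^2$ by about $6\ {\rm fm}^2$.

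We span both values by taking $R_P^2=8\pm3\ {\rm fm}^2$. The resulting uncertainty in the fluorine amplitude is $0.45\%\times(E_R/10\ {\rm keV})$.

To find its effect on the total rate, note that Eq. (2.11) without a threshold gives the mean recoil energy

$$
\langle E_R\rangle=\frac{4\mu_{\chi T}^2}{3m_T}\,\frac{\langle v^5\rangle}{\langle v^3\rangle}\approx60\ {\rm keV}\,\Big(\frac{\mu_{\chi T}}{m_T}\Big)^2 . \tag{4.5}
$$

Here $\mu_{\chi T}$ is the reduced mass, and $\langle v^5\rangle/\langle v^3\rangle\approx(480\ {\rm km/s})^2$ for a standard Maxwellian halo. The slope thus contributes an amplitude uncertainty of 0.8% at $m_\chi=20$ GeV, rising to 2.7% for very heavy dark matter.

## V. Results

With $\lambda=1.2754(13)$ [24] we have $\zeta=0.990(8)$. The mixing ratios of Ref. [14], whose errors are negligible here, then give Table II.

**Table II.** The enhanced matrix element $a_3(0)$. The one-body column is $2g_A(\langle S_p\rangle-\langle S_n\rangle)$ with the spins of Ref. [6]. The next column applies the two-body factor $0.75\pm0.05$ of Ref. [8]. The last column is Eq. (2.10).

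| Target | $J$ | $\lvert\rho\rvert$ | One-body | With two-body factor | This work |
|---|---|---|---|---|---|
| $^{19}$F | 1/2 | 1.602 | 1.212 | 0.909(61) | **0.916(21)** |
| $^{23}$Na | 3/2 | 0.554 | 0.505 | 0.379(25) | **0.425(20)** |
| $^{27}$Al | 5/2 | 0.697 | 0.727 | 0.546(36) | **0.583(21)** |
| $^{29}$Si | 1/2 | 0.538 | −0.354 | −0.265(18) | **−0.308(20)** |

The signs in the last column are taken from the shell model, and matter only in interference with the unenhanced terms. All three predictions are proportional to $g_A$. The lower value $g_A=1.240(9)$ discussed in Ref. [15] would reduce each of them by 1.8%.

For fluorine, our result confirms the two-body estimate with one third of its uncertainty. For sodium and silicon the quoted errors are similar, but our magnitudes are higher by 12% and 16% and do not rest on calculated wave functions. This matters because Ref. [9] reports differences of up to $-66\%$ and $+120\%$ between *ab initio* and shell-model structure factors for these two nuclei.

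One-body rates at low momentum transfer should be multiplied by 0.57, 0.71, 0.64 and 0.76 for the four targets, respectively.

For fluorine with general couplings, Eqs. (2.7) and (4.3) give

$$
2\hat m\,D(0)=0.933(26)\,c_u-0.908(22)\,c_d-0.027(7)\,c_s-0.002\,c_c+\cdots . \tag{5.1}
$$

The errors are correlated through $a_3$ and $d_0$. We quote $2\hat mD$ because its coefficients do not depend on the QCD renormalization scale or on the overall normalization of the quark masses.

Scenario I of Ref. [1] has $c_q=\cos\theta$ for up-type quarks and $c_q=\sin\theta$ for down-type quarks. Table III compares the two calculations.

**Table III.** Values of $2\hat m\,D(0)$ for fluorine in Scenario I. The earlier values combine the couplings and quark masses of Ref. [1] with the spins of Ref. [6].

| $\theta$ | Ref. [1] | This work |
|---|---|---|
| $0$ | $1.08\pm0.21$ | $0.931\pm0.026$ |
| $\pi/2$ | $-1.08\pm0.21$ | $-0.935\pm0.023$ |
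| $3\pi/4$ | $-1.53\pm0.30$ | $-1.319\pm0.031$ |

The relative uncertainty is smaller by a factor of seven or more. Including the slope of Section IV C, it remains below about 4% at these angles for all dark-matter masses.

The mass scale probed in this scenario varies as $D^{1/2}$. The change in normalization lowers it by only 7%, and the pion pole lowers it by a few percent more for heavy dark matter. The conclusion of Ref. [1] that these interactions are observable therefore stands.

The relative accuracy is lost near the zero of the amplitude, which we locate at $\theta=\pi/4-0.002\pm0.012$.

## VI. Conclusions

We have extended the pseudoscalar enhancement from nucleons to nuclei and expressed its coefficient in terms of measured quantities. Our main findings are these:

- For any nucleus and any flavor-diagonal couplings, the dipole amplitude has the exact form (2.7). Only the isovector axial matrix element is enhanced by $1/\hat m$.
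- For targets of isospin 1/2, the leading cross-section is fixed by the mirror $\mathcal Ft$ value through Eq. (2.11).
- For generic isospin-violating couplings, the fluorine amplitude is determined to an estimated 2–3% at low recoil energy, and to about 4% or better when averaged over the halo spectrum.
- For $c_u=c_d$, the surviving pion pole has strength $r=+4.4(1.0)\times10^{-3}$. In neutron-rich targets the two-body operator (3.5) adds a comparable term of the same sign.

The method has three limitations. First, xenon, iodine and germanium have no mirror partners, so for them $a_3$ must still be calculated. Second, when $c_q\propto m_q$ for all flavors, the terms $b_h$ are no longer suppressed and beta decay fixes only part of the amplitude. Third, we have not determined the constant $S$, so the isospin-conserving rate itself remains an estimate. A lattice calculation of the isoscalar pseudoscalar charge of the nucleon would supply it.
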